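\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\pF}{p_{\rm F}}
\newcommand{\TF}{T_{\rm F}}
\newcommand{\upa}{\uparrow}
\newcommand{\dwa}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\ath}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Transport coefficients of a normal low-temperature Fermi gas with contact interactions at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend by one order the expansion in the scattering length $a$ of the shear viscosity, thermal conductivity and spin diffusivity of a spin-$1/2$ Fermi gas in its Fermi liquid regime. To this end we calculate the quasiparticle collision amplitude to third order in $a$, for every collision on the Fermi surface. Its two-loop part reduces to three functions of a single variable, and all the angular averages that enter the transport equation are obtained in closed form. The transport coefficients behave as $[1+\gamma_1\kF a+\gamma_2(\kF a)^2]/a^2$, with $\gamma_2=-1.845$ for the viscosity, $-1.844$ for the thermal conductivity and $-2.299$ for the spin diffusivity. We also give the effective-range and $p$-wave terms of the same order. The amplitude reproduces the known third-order terms of the equation of state and of the pairing interaction. In the viscosity, the new term exceeds the linear one as soon as $\kF|a|>0.14$.
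\end{abstract}
\maketitle

Few interacting systems allow a transport coefficient to be computed from first principles beyond the leading order. A normal Fermi liquid is a favorable case. At low temperature its quasiparticles obey a kinetic equation \cite{AK,Eliashberg}, whose solution in the hydrodynamic regime is known exactly \cite{SB,JSW,BP}. The microscopic input is then limited to the effective mass, the spin susceptibility and the amplitude of binary collisions on the Fermi surface. In a dilute gas all three can be expanded in $\bar a=\kF a$, where $\kF$ is the Fermi wavenumber and $a$ the scattering length, and experiments on uniform atomic gases have begun to test the outcome \cite{Yale}.

For transport, this expansion has so far stopped at the one-loop amplitude. Rainwater and Mohling \cite{RM} obtained the corrections linear in $\bar a$ to the viscosity $\eta$ and thermal conductivity $\kappa$. Taillat and Kurkjian \cite{TK} corrected the former and added the spin diffusivity $D$. Later work treats the collisionless regime, again with the one-loop amplitude \cite{TK2}, or arbitrary temperatures at leading order in $a$ \cite{Kurkjian}. Denser hard-sphere systems have been studied with approximate effective interactions \cite{Mecca}.

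Static properties are known to higher order. The energy has been expanded to $\bar a^4$ \cite{WDS} and the quasiparticle properties to $\bar a^3$ \cite{Platter}. Two-loop vertices have been computed for pairs of zero total momentum, numerically in the $p$ wave \cite{Efremov} and in closed form in the $s$ wave \cite{Beane}. These results do not determine the transport coefficients, because forward and head-on collisions form a set of zero measure in the collision integral.

Here, we compute the two-loop amplitude on the whole Fermi surface and deduce the terms of relative order $\bar a^2$ in $\eta$, $\kappa$ and $D$ (Table~\ref{tab:main}). To our knowledge, neither was known. The calculation is analytic, and all decimals are evaluations of closed forms or of rapidly converging series. The new coefficients are negative and much larger than the linear ones, which changes the interpretation of the existing measurement of $\eta$.

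\textit{Model and kinematics on the Fermi surface}---
The gas is unpolarized and has density $\rho_0=\pF^3/3\pi^2$. Fermions of mass $m$ and opposite spin interact through a contact potential with renormalized coupling $g=4\pi a/m$. We set $\hbar=k_{\rm B}=1$ and
\begin{equation}
N_0=\frac{m\pF}{2\pi^2},\qquad \lambda=gN_0=\frac{2\bar a}{\pi},\qquad \ell=\ln2 .
\end{equation}
As in Ref.~\cite{TK}, we keep the leading power of $T/\TF$ at each order in $\lambda$. For $a<0$ this describes the window $T_c\ll T\ll\TF$. We shall need the known effective mass and quasiparticle residue \cite{Galitskii},
\begin{equation}
\frac{m^*}{m}=1+\mu_2\lambda^2+O(\lambda^3),\quad \mu_2=\frac{2}{15}(7\ell-1),\qquad Z=1-\ell\lambda^2+O(\lambda^3).
\label{mZ}
\end{equation}

Consider a collision $\pp_1\!\upa,\pp_2\!\dwa\;\to\pp_3\!\upa,\pp_4\!\dwa$ with all four momenta on the Fermi surface. The vectors $\pp_1+\pp_2$, $\pp_1-\pp_3$ and $\pp_1-\pp_4$ are mutually orthogonal, and
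\begin{equation}
x=\frac{|\pp_1+\pp_2|}{2\pF},\qquad y=\frac{|\pp_1-\pp_3|}{2\pF},\qquad z=\frac{|\pp_1-\pp_4|}{2\pF}
\end{equation}
satisfy $x^2+y^2+z^2=1$. In terms of the Abrikosov-Khalatnikov angles \cite{AK}, $x=\cos\frac\theta2$ and $y=\sin\frac\theta2\sin\frac\phi2$. The collision measure $\sin\theta\,\dd\theta\,\dd\phi/(8\pi\cos\frac\theta2)=\dd x\,\dd\phi/2\pi$ is therefore the uniform measure on the positive octant of the unit sphere. We denote the corresponding average by $\av{\cdots}$.

\textit{Collision amplitude to third order}---
The amplitude is $\mathcal A=Z^2\Gamma$, with $\Gamma$ the four-point vertex at vanishing external frequencies \cite{Eliashberg,BP}. Let $\mathcal G(p)=1/[\ii\omega-(p^2-\pF^2)/2m]$ and $\int_q=\int\dd\omega\,\dd^3q/(2\pi)^4$. The two bubbles are
\begin{equation}
\chi(q)=-\int_k\mathcal G(k)\mathcal G(k+q),\qquad
\psi(q)=\int_k\mathcal G(k)\mathcal G(q-k)-\int\frac{\dd^3k}{(2\pi)^3}\frac{m}{k^2}.
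\end{equation}
The subtraction in $\psi$ accounts for the replacement of the bare coupling by $g$. At zero frequency, $-\psi/N_0$ and $\chi/N_0$ are the one-loop functions of Ref.~\cite{TK},
\begin{equation}
I(x)=1-\sqrt{1-x^2}\,\ath\sqrt{1-x^2},\qquad J(y)=\frac12+\frac{1-y^2}{2y}\ath y .
\end{equation}
At two loops, one bubble can be nested inside another in three ways:
\begin{align}
N_0^2\,S(x)&=\int_q\mathcal G(p_1+q)\,\mathcal G(p_2-q)\,\chi(q),\notag\\
N_0^2\,X(y)&=-\int_q\mathcal G(p_1+q)\,\mathcal G(p_3+q)\,\chi(q),\label{defSXY}\\
N_0^2\,Y(z)&=\int_q\mathcal G(q-p_1)\,\mathcal G(q-p_4)\,\psi(q).\notag
\end{align}
Each integral involves only two external momenta, both of norm $\pF$, and hence depends on a single variable.

To count the diagrams we use the standard parquet decomposition. The Hartree self-energy is absorbed in the chemical potential. Other self-energy insertions on internal lines first appear at order $g^4$, as do fully irreducible diagrams other than the bare vertex. To second order, the irreducible vertices are $g+g^2\chi$ in the pair channel, $g+g^2(2\chi-\psi)$ in the density channel, and $-g+g^2\psi$ in the spin channel. Iterating the three Bethe-Salpeter equations gives the reducible parts
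\begin{equation}
\frac{\Phi_{\rm p}}{g}=\lambda I+\lambda^2(I^2-2S),\quad
\frac{\Phi_{\rm d}}{g}=-\lambda J+\lambda^2(J^2-4X-2Y),\quad
\frac{\Phi_{\rm s}}{g}=-\lambda J-\lambda^2(J^2+2Y).
\end{equation}
They combine as $\Gamma_{\upa\dwa}=g+\Phi_{\rm p}(x)+\frac12[\Phi_{\rm d}(y)-\Phi_{\rm s}(y)]-\Phi_{\rm s}(z)$. Including $Z^2$, we find
\begin{equation}
\frac{\mathcal A_{\upa\dwa}}{g}=1+\lambda\big[I(x)+J(z)\big]
+\lambda^2\big[I(x)^2+J(y)^2+J(z)^2-2S(x)-2X(y)+2Y(z)-2\ell\big]+O(\lambda^3).
\label{A}
\end{equation}
Spin rotation invariance gives $\mathcal A_{\upa\upa}(x,y,z)=\mathcal A_{\upa\dwa}(x,y,z)-\mathcal A_{\upa\dwa}(x,z,y)$.

Appendix~\ref{app:loops} reduces the integrals \eqref{defSXY} to single quadratures. With $R^2=(1-r)^2+4rx^2$,
\begin{equation}
S(x)=\int_0^1\frac{\dd r}{r}\ln\frac{1+r}{1-r}\left[\frac{1+r}{3R}-\frac{(1-r^2)^2}{4R^2}-\frac{(1-r^2)^3}{12R^4}\right].
\label{S}
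\end{equation}
With $b=y\sqrt{1-t^2}$ and $c=\sqrt{1-b^2}$, we have $X(y)=\int_0^1\dd t\,K_X(c)$ and $Y(y)=\int_0^1\dd t\,K_Y(c)$, where
\begin{align}
K_X(c)&=\frac c2-\frac16-\frac{c^2}{3}\ln\frac bc+\Big(\frac{b^2}{2}-\frac1{3c}\Big)\ath c,\label{KX}\\
K_Y(c)&=c-\frac13+\frac{c^2}{3}\ln\frac{1+c}{c}+\Big(c-\frac{2}{3c}\Big)\Lambda(c)-\frac{2b^3}{3c}\ath b+b^2\,\Xi(c),\label{KY}\\
\Lambda(c)&=\ln\frac{c(1+c)}{2},\qquad \Xi(c)=\frac{\pi^2}{8}+\int_0^c\frac{\Lambda(c')\,\dd c'}{1-c'^2}.\notag
\end{align}
The only divergences of Eq.~\eqref{A} are Cooper logarithms at $x\to0$, and these are integrable with the measure $\dd x$.

\textit{Two tests of the amplitude}---
In the forward limit $y\to0$, Eq.~\eqref{A} must give the compressibility. Let $F_l^\pm$ be the Landau parameters and $A_l^+=F_l^+/[1+F_l^+/(2l+1)]$ the Legendre coefficients of $(m^*/m)N_0(\mathcal A_{\upa\upa}+\mathcal A_{\upa\dwa})$ in this limit. The inverse compressibility, divided by that of the ideal gas, is $(1-A_1^+/3)/(1-A_0^+)$ \cite{BP}. Using $X(0)=(1-\ell)/3$ and $Y(0)=(2+\ell)/3$, its $\lambda^3$ coefficient is
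\begin{equation}
\int_0^14x(1-x^2)(I^2-2S)\,\dd x+\int_0^14z^3(J^2+2X+4Y)\,\dd z=0.46988 .
\label{test1}
\end{equation}
Independently, the energy per particle contains the term $(0.0755732-0.0573879)\,\bar a^3\pF^2/2m$ \cite{WDS}. Differentiating the energy density twice with respect to $\rho_0$ gives $\frac{20}{3}(\frac\pi2)^3\times0.0181853=0.46988$, in agreement with Eq.~\eqref{test1}. This tests all three two-loop functions and their weights in Eq.~\eqref{A}.

In the head-on limit $x\to0$, the $s$-wave average of the third-order terms that are irreducible in the pair channel, combined with $Z$ and $m^*$, shifts the logarithm of the pairing gap by $\lambda$ times
\begin{equation}
2\ell-\mu_2-\int_0^12y\,(2J^2-2X+2Y)\,\dd y=-1.3593 .
\label{test2}
\end{equation}
This is the value listed for the same contributions in Table~I of Ref.~\cite{Beane}.

\textit{Transport coefficients}---
Collisions between equal spins, negligible in Ref.~\cite{TK}, contribute at our order. The total collision probability is $w=(\mathcal A_{\upa\dwa}^2+\frac12\mathcal A_{\upa\upa}^2)/g^2$. Transport depends on four averages, all equal to 1 at $\lambda=0$:
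\begin{equation}
\Omega_0=\av{w},\qquad\Omega_\eta=\av{15y^2z^2w},\qquad\Omega_\kappa=\av{3x^2w},\qquad\Omega_D=\av{3y^2\mathcal A_{\upa\dwa}^2}/g^2 .
\label{Omega}
\end{equation}
The exact solution of the kinetic equation \cite{SB,JSW,BP}, put in this form in Appendix~\ref{app:kin}, is the second column of Table~\ref{tab:main} with
\begin{gather}
\frac1\tau=\frac{\Omega_0}{\tau_0}\Big(\frac{m^*}{m}\Big)^3,\qquad\tau_0=\frac{\pi}{2ma^2T^2},\qquad
\frac{\tau_i}{\tau}=\frac{n_i}{\pi^2}\sum_\nu\frac{2\nu+1}{\nu(\nu+1)[\nu(\nu+1)-\alpha_i]},\label{tau}\\
\alpha_\eta=2-\frac85\frac{\Omega_\eta}{\Omega_0},\qquad
\alpha_\kappa=\frac83\frac{\Omega_\kappa}{\Omega_0}-2,\qquad
\alpha_D=2-\frac83\frac{\Omega_D}{\Omega_0}.\label{alpha}
\end{gather}
For $\eta$ and $D$ the sum runs over odd $\nu\geq1$ and $n_i=1$. For $\kappa$ it runs over even $\nu\geq2$ and $n_i=3$.

Write $\Omega_i=1+\Omega_i^{(1)}\lambda+\Omega_i^{(2)}\lambda^2+O(\lambda^3)$. Let $G$ be Catalan's constant, $\zeta_3=\zeta(3)$, and
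\begin{equation}
P=\sum_{n\geq1}\frac1{n^2}\sum_{j=0}^{n-1}\frac{(-1)^j}{2j+1}=1.48330 .
\label{P}
\end{equation}
The first-order coefficients are
\begin{equation}
\Omega_0^{(1)}=\frac32-2G+\frac{\pi^2}{8},\quad
\Omega_\eta^{(1)}=\frac{105}{64}-\frac{75G}{32},\quad
\Omega_\kappa^{(1)}=\frac94-\frac{3G}{2}+\frac{3\pi^2}{16},\quad
\Omega_D^{(1)}=\frac38-\frac{9G}{4}+\frac{3\pi^2}{16}.
\label{O1}
\end{equation}
At second order we obtain (Appendix~\ref{app:avg})
\begin{align}
\Omega_0^{(2)}&=\frac{229}{108}-\frac{109\ell}{108}-\frac{4\ell^2}{9}-\frac{4\pi}{9}+\frac{55\pi^2}{108}-\frac{44G}{9}+\frac{7\zeta_3}{3}-\frac P4=2.79312,\notag\\
\Omega_\eta^{(2)}&=\frac{1741}{3360}-\frac{67\ell}{35}-\frac{4\ell^2}{7}-\frac{5\pi}{14}+\frac{37\pi^2}{63}-\frac{299G}{336}=2.77607,\notag\\
\Omega_\kappa^{(2)}&=\frac{487}{180}-\frac{121\ell}{180}-\frac{4\ell^2}{15}-\frac{8\pi}{15}+\frac{33\pi^2}{40}-\frac{46G}{5}+\frac{7\zeta_3}{2}-\frac{3P}{4}=3.24624,\label{O2}\\
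\Omega_D^{(2)}&=\frac{109}{90}-\frac{56\ell}{45}-\frac{4\ell^2}{15}-\frac{2\pi}{5}+\frac{121\pi^2}{240}-\frac{11G}{15}=3.26799.\notag
\end{align}
Inserting these values in Eqs.~\eqref{tau} and \eqref{alpha} gives the last column of Table~\ref{tab:main}, which is our main result. The linear terms agree with Ref.~\cite{TK}. The quadratic terms of $\eta$ and $\kappa$ are close but not equal. The mean collision rate is
\begin{equation}
\frac{\tau_0}{\tau}=1+0.5741\,\bar a+1.756\,\bar a^2+O(\bar a^3).
\end{equation}

\begin{table}[h]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{c|c|l}
\hline\hline
Coefficient & Fermi liquid expression & \multicolumn{1}{c}{Expansion in $\bar a=\kF a$}\\
\hline
$\eta$ & $\dfrac{\rho_0\pF^2\tau_\eta}{5m^*}$ &
$\;0.020505\,\dfrac{\rho_0\pF^2\tau_0}{m}\,\big[1+0.2633\,\bar a-1.845\,\bar a^2+O(\bar a^3)\big]$\\
$\kappa$ & $\dfrac{\pF^3T\tau_\kappa}{9m^*}$ &
$\;0.006614\,\dfrac{\pF^3T\tau_0}{m}\,\big[1-0.0875\,\bar a-1.844\,\bar a^2+O(\bar a^3)\big]$\\
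$D$ & $(1+F_0^-)\dfrac{\pF^2\tau_D}{3m^{*2}}$ &
$\;0.021347\,\dfrac{\pF^2\tau_0}{m^2}\,\big[1-0.7848\,\bar a-2.299\,\bar a^2+O(\bar a^3)\big]$\\[4pt]
\hline\hline
\end{tabular}
\caption{Shear viscosity, thermal conductivity and spin diffusivity of the gas with contact interactions. The terms in $\bar a^2$ are new.\label{tab:main}}
\end{table}

\textit{Finite-range interactions}---
For a potential whose range is comparable to $|a|$, two more parameters enter at the same order. They are the effective range $r_e$ and the $p$-wave scattering volume $v_p$, defined by $k\cot\delta_0\simeq-1/a+r_ek^2/2$ and $k^3\cot\delta_1\simeq-1/v_p$. They contribute at tree level only, since their effect on the loops, on $m^*$ and on $F_0^-$ is of relative order $\kF^3$. The relative momenta before and after the collision satisfy $k^2=\kF^2(1-x^2)$ and $\mathbf k\cdot\mathbf k'=\kF^2(z^2-y^2)$. Hence
\begin{equation}
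\frac{\delta\mathcal A_{\upa\dwa}}{g}=\frac{\epsilon_r}{2}(1-x^2)+3\epsilon_p(z^2-y^2),\qquad\epsilon_r=\kF^2ar_e,\quad\epsilon_p=\frac{\kF^2v_p}{a}.
\end{equation}
The averages $\Omega_0$, $\Omega_\eta$, $\Omega_\kappa$ and $\Omega_D$ are shifted by $\frac23\epsilon_r$, $\frac67\epsilon_r$, $\frac25\epsilon_r$ and $\frac45\epsilon_r-\frac{12}{5}\epsilon_p$ respectively, so that
\begin{equation}
\frac{\delta\eta}{\eta}=-0.845\,\epsilon_r,\qquad\frac{\delta\kappa}{\kappa}=-0.778\,\epsilon_r,\qquad\frac{\delta D}{D}=-0.788\,\epsilon_r+2.178\,\epsilon_p .
\end{equation}
For the hard spheres of Ref.~\cite{RM} ($r_e=2a/3$, $v_p=a^3/3$), the coefficients of $\bar a^2$ in $\eta$, $\kappa$ and $D$ become $-2.408$, $-2.363$ and $-2.098$.

\textit{Comparison with experiment}---
For contact interactions, the quadratic term exceeds the linear one when $|\bar a|>0.14$ for $\eta$, $0.05$ for $\kappa$ and $0.34$ for $D$. Nearly half of it comes from the effective mass, which enters as $m^{*-4}$ in $\eta$ and $\kappa$ and as $m^{*-5}$ in $D$.

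The Yale experiment \cite{Yale} was performed at $\bar a=-0.67$. In the units of Ref.~\cite{TK} it gives the viscosity $0.07(2)_{\rm stat}(3)_{\rm syst}$, to be compared with $0.086$ at leading order and $0.071$ with the linear term. At this coupling the linear correction is $-18\%$ and the quadratic one is $-83\%$. The truncated series for $\eta$ therefore essentially vanishes, while truncating the series for $1/\eta$ instead gives $0.042$. The latter value is compatible with the measurement, but the spread shows that the expansion is not quantitative at $\bar a=-0.67$. The close agreement found at linear order should be regarded as accidental. A controlled test calls for $|\bar a|\lesssim0.3$. At $\bar a=-0.2$, for instance, we predict that $\eta$ lies about $12\%$ below its leading-order value, against $5\%$ at linear order.

We make no claim about the convergence of the series. The ladder contributions $\av{I^n}$ grow like $n!$ because of the Cooper logarithm, which suggests that it is only asymptotic. Resumming these terms, and including corrections in $T/\TF$, are the natural next steps toward the couplings and temperatures of present experiments.

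\appendix

\section{Evaluation of the two-loop integrals}
\label{app:loops}

\textit{Common representation}---
We take $\pF=2m=1$, so that $N_0=1/4\pi^2$. We use the customary variables of the Euclidean polarization function \cite{Kaiser}, $|\qq|=2s$ and $\omega=4su$, and set $\zeta=s-\ii u$. Then
\begin{equation}
\int_q=\frac{8}{\pi^3}\int_0^\infty s^3\dd s\int_{-\infty}^{\infty}\dd u\,\av{\cdots}_{\hat\qq},\qquad
\mathcal G(p+q)=\frac{-1}{4s(\zeta+\hat\qq\cdot\pp)},\qquad
\chi=\frac{N_0}{2s}\,\mathrm{Re}\,F(\zeta),
\end{equation}
where
\begin{equation}
F(\zeta)=\int_{-1}^1\frac{f(v)\,\dd v}{\zeta-v}=\zeta+(1-\zeta^2)Q(\zeta),\qquad f(v)=\frac{1-v^2}{2},\qquad Q(\zeta)=\frac12\ln\frac{\zeta+1}{\zeta-1}.
\end{equation}
The spectral density of a function $\Phi$ is $\rho_\Phi(v)=-\mathrm{Im}\,\Phi(v+\ii0)/\pi$. We use two identities. If $\Phi$ is analytic off the real axis and decays faster than $1/\zeta$, closing the contour to the right gives
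\begin{equation}
\int\dd u\,\Phi(\zeta)=-2\pi\int_s^\infty\rho_\Phi(v)\,\dd v .
\label{id1}
\end{equation}
Next, $\int\dd u/[(\zeta-v)(\bar\zeta-v')]$ equals $2\pi/|2s-v-v'|$ if $s-v$ and $s-v'$ have the same sign, and vanishes otherwise. For a large cutoff $s_m$ this gives
\begin{equation}
\frac1\pi\int_0^{s_m}\!\dd s\int\frac{\dd u}{(\zeta-v)(\bar\zeta-v')}=\ln\frac{2s_m}{|v-v'|}+\frac{\sgn v+\sgn v'}{2}\ln\left|\frac{v+v'}{v-v'}\right| .
\label{id2}
\end{equation}
Below, Eq.~\eqref{id2} is always integrated against a weight that is odd under $(v,v')\to(-v,-v')$, so only its last term survives.

In $X$ and $Y$ the two propagators carry the same $\zeta$. Since $\pp_1+\pp_3$ is orthogonal to $\pp_1-\pp_3$, a Feynman parameter gives
\begin{equation}
\Big\langle\frac{1}{(\zeta+\hat\qq\cdot\pp_1)(\zeta+\hat\qq\cdot\pp_3)}\Big\rangle_{\hat\qq}=\int_0^1\frac{\dd t}{\zeta^2-c^2},\qquad c^2=1-y^2(1-t^2).
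\end{equation}
Therefore, with $\mathcal I=-\psi/N_0$,
\begin{equation}
K_X=-\frac1\pi\int\dd s\,\dd u\,\frac{\mathrm{Re}\,F(\zeta)}{\zeta^2-c^2},\qquad
K_Y=-\frac2\pi\int s\,\dd s\,\dd u\,\frac{\mathcal I(s,\zeta)}{\zeta^2-c^2}.
\end{equation}

\textit{The function $X$}---
Write $2\,\mathrm{Re}\,F=F(\zeta)+F(\bar\zeta)$. Applying Eq.~\eqref{id1} to the first term and Eq.~\eqref{id2} to the second,
\begin{equation}
K_X=\mathcal P\!\!\int_0^1\frac{vf(v)\,\dd v}{v^2-c^2}+\frac12\mathrm{Re}\,F(c)-\frac1{2c}\int_0^1f(v)\ln\left|\frac{v+c}{v-c}\right|\dd v .
\end{equation}
The first integral is $\frac{b^2}{2}\ln\frac bc-\frac14$. The second is $\frac23\ath c+(c-\frac{c^3}{3})\ln\frac bc-\frac c6$. This proves Eq.~\eqref{KX}.

\textit{The function $Y$}---
Let $k^2=1+s^2-2s\zeta$ be the squared relative momentum of the pair, with $\mathrm{Im}\,k>0$. Then
\begin{equation}
\mathcal I=-\frac{\ii\pi k}{2}+\frac1{2\pi}\int_{p<1}\frac{\dd^3p}{(\pp-\qq/2)^2-k^2}.
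\end{equation}
The part $\zeta=v>s$ of the real axis is the two-hole continuum. There the spectral density of $\mathcal I$ is $(v-s)/2$ for $v<1$, is $|k|/2$ for $1<v<(1+s^2)/2s$, and vanishes otherwise. At $\zeta=c$ with $s<c<1$, and taking $k>0$,
\begin{equation}
\mathrm{Re}\,\mathcal I=\frac{\mathrm{Re}\,[F(s+k)+F(s-k)]}{2s}=1+(c-s)\ath c-kL,\qquad L=\ath\frac{1-sc}{k}.
\end{equation}
We apply Eq.~\eqref{id1} and integrate the continuum over $s$ first:
\begin{equation}
K_Y=\frac2c\int_0^cs\,\dd s\,\mathrm{Re}\,\mathcal I+\frac13\,\mathcal P\!\!\int_0^1\frac{v^3\dd v}{v^2-c^2}+\int_1^\infty\frac{vF(v)-2/3}{v^2-c^2}\,\dd v .
\label{KY3}
\end{equation}
The second term is $\frac16+\frac{c^2}{3}\ln\frac bc$. The third is $-\frac12+(c-\frac2{3c})\ath c+b^2\mathcal Z$, where
\begin{equation}
\mathcal Z=\int_1^\infty\frac{vQ(v)\,\dd v}{v^2-c^2}=\frac{\pi^2}{8}+\frac12\ath^2c ,
\end{equation}
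as one sees by comparing Taylor series in $c$. For the first term, an integration by parts with $\partial_sL=-1/ks$ gives
\begin{equation}
\int_0^cskL\,\dd s=\frac{b^3}{3}\ath b+\Big(\frac{c^2}{2}-\frac13\Big)\ln\frac2{bc}+\frac{cb^2}{2}\mathcal Y,\qquad\mathcal Y=\int_0^c\frac{L\,\dd s}{k}.
\end{equation}
Substituting $s=c-b\sinh\varphi$ and $c=\tanh\varphi_0$,
\begin{equation}
\mathcal Y=\int_0^{\varphi_0}\dd\varphi\,\ln\frac{\cosh[(\varphi_0+\varphi)/2]}{\sinh[(\varphi_0-\varphi)/2]},\qquad\frac{\dd\mathcal Y}{\dd\varphi_0}=\ln\frac2{bc}.
\end{equation}
Thus $\dd(\mathcal Z-\mathcal Y)/\dd\varphi_0=\Lambda(c)$, that is, $\mathcal Z-\mathcal Y=\Xi$. Summing the three terms of Eq.~\eqref{KY3} proves Eq.~\eqref{KY}.

\textit{The function $S$}---
Here one propagator carries $\zeta$ and the other $\bar\zeta$. Let $C=-\pp_1\cdot\pp_2=1-2x^2$ and $\sigma^2=1-C^2$. Averaging over the azimuth of $\hat\qq$ at fixed $v'=\hat\qq\cdot\pp_2$ gives
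\begin{equation}
S=\frac1\pi\int_{-1}^1\frac{\dd v'}{2}\int\dd s\,\dd u\,\frac{F(\zeta)}{\sqrt\Delta\,(\bar\zeta-v')},\qquad\Delta=\zeta^2-2C\zeta v'+v'^2-\sigma^2,
\end{equation}
with $\sqrt\Delta\sim\zeta$ at infinity. We have replaced $\mathrm{Re}\,F$ by $F$, since the angular average of the two propagators is real. We now insert the spectral representation of $F/\sqrt\Delta$ and use Eq.~\eqref{id2}. The surviving term depends only on $r=v/v'$, so
\begin{equation}
S=-\frac1\pi\int_0^\infty\dd r\,\ln\left|\frac{1+r}{1-r}\right|\mathrm{Im}\,h(r+\ii0),\qquad h(r)=\int_0^1\frac{v'F(rv')\,\dd v'}{\sqrt\Delta},
\end{equation}
where now $\Delta=R^2v'^2-\sigma^2$ and $R^2=1-2Cr+r^2$. The root $\sqrt\Delta$ goes from $\ii\sigma$ at $v'=0$ to $r-C$ at $v'=1$.

Let $E=1-rC$. Using $v'\dd v'=\sqrt\Delta\,\dd\sqrt\Delta/R^2$ and $1-r^2v'^2=(E^2-r^2\Delta)/R^2$, we integrate $Q(rv')$ by parts. Up to terms that are real for real $r$,
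\begin{equation}
h=\frac2{3r}\int_0^1\frac{\dd v'}{\sqrt\Delta}+\frac{Q(r)}{R^4}\Big[E^2(r-C)-\frac{r^2(r-C)^3}{3}\Big]-\frac{2E^4}{3rR^4}\int_0^1\frac{\dd v'}{\sqrt\Delta\,(1-r^2v'^2)}.
\end{equation}
The first integral has imaginary part $-\pi/2R$. The second equals $[Q(r)-\ath C]/E$, and $\mathrm{Im}\,Q(r+\ii0)=-\frac\pi2\Theta(1-r)$ for $r>0$. The total coefficient of $Q(r)$ factorizes as $-(1-r^2)^2(R^2+E)/3rR^4$, with $2E=R^2+1-r^2$. Hence
\begin{equation}
-\frac1\pi\mathrm{Im}\,h=\frac1{3rR}-\Theta(1-r)\,\frac{(1-r^2)^2(3R^2+1-r^2)}{12rR^4}.
\end{equation}
Mapping $r>1$ onto $r<1$ by $r\to1/r$ proves Eq.~\eqref{S}.

\section{Angular averages}
\label{app:avg}

\textit{Reduction to moments}---
By Eq.~\eqref{A}, the coefficient of $\lambda$ in $w$ is $2I(x)+2J(z)$. The coefficient of $\lambda^2$ is
\begin{equation}
(3I^2-4S)(x)+(2J^2-4X)(y)+(3J^2+4Y)(z)+2I(x)J(z)-4\ell+\tfrac12\big[J(y)-J(z)\big]^2 .
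\label{w2}
\end{equation}
The last term comes from $\mathcal A_{\upa\upa}$ and is omitted in $\Omega_D$. Define the moments $M_n[\phi]=\int_0^1x^{2n}\phi(x)\,\dd x$. For a function of one variable, averaging over the remaining circle gives $\av{\phi(x)}=M_0$ and
\begin{gather}
\av{3x^2\phi(x)}=3M_1,\qquad\av{3x^2\phi(y)}=\tfrac32(M_0-M_1),\notag\\
\av{15y^2z^2\phi(x)}=\tfrac{15}8(M_0-2M_1+M_2),\qquad\av{15y^2z^2\phi(y)}=\tfrac{15}2(M_1-M_2),\label{red}
\end{gather}
together with the formulas obtained by permuting $x,y,z$. The required moments are collected in Table~\ref{tab:mom} and derived below.

\begin{table}[h]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c|c}
\hline\hline
 & $M_0$ & $M_1$ & $M_2$\\
\hline
$I$ & $\frac12-G$ & $\frac38-\frac G4$ & $\frac{35}{144}-\frac G8$\\
$J$ & $\frac14+\frac{\pi^2}{16}$ & $\frac14$ & $\frac5{36}$\\
$I^2$ & $\frac13+\frac{4G}3$ & $\frac4{15}-\frac{2G}{15}$ & $\frac{31}{140}-\frac{9G}{70}$\\
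$J^2$ & $\frac1{12}+\frac{5\pi^2}{72}$ & $\frac1{12}+\frac{\pi^2}{90}$ & $\frac1{12}+\frac{\pi^2}{630}$\\
$S$ & $\frac{4G}3-\frac{\pi^2}{36}+\frac{\pi-\ell}9-\frac1{18}$ & $\frac{2G}9-\frac{\pi^2}{108}+\frac{2\pi+\ell}{45}-\frac1{90}$ & $\frac G{10}-\frac{\pi^2}{180}+\frac{8\pi}{315}+\frac\ell{35}+\frac1{252}$\\
$X$ & $\frac{1-4\ell}{27}+\frac{4G}9+\frac{\pi^2}{24}-\frac{7\zeta_3}{12}$ & $0$ & $\frac{4\ell}{315}-\frac1{70}$\\
$Y$ & $\frac{2+25\ell+\pi^2}{27}-\frac{\ell^2}9-\frac{4G}9$ & $\frac{1+\ell-\ell^2}{15}+\frac{\pi^2}{180}$ & $\frac2{105}+\frac{13\ell}{315}-\frac{\ell^2}{21}+\frac{\pi^2}{252}$\\[3pt]
\hline\hline
\end{tabular}
\caption{Moments of the one-loop and two-loop functions.\label{tab:mom}}
\end{table}

\textit{One-loop functions}---
The integrals $U_n=\int_0^{\pi/2}\cos^{2n}\!\beta\,\ath(\sin\beta)\,\dd\beta$ obey $U_0=2G$ and $2nU_n=(2n-1)U_{n-1}-1/(2n-1)$. They give
\begin{equation}
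M_n[I]=\frac1{2n+1}-U_n+U_{n+1},\qquad M_n[I^2]=2M_n[I]+\frac{2U_n-1}{2n+1}-\frac{2U_{n+1}}{2n+3}.
\end{equation}
The moments of $J$ follow from $\int_0^1\ath y\,\dd y/y=\pi^2/8$ and $\int_0^1y^{2j-1}\ath y\,\dd y=\frac1{2j}\sum_{i=1}^j\frac1{2i-1}$. For $J^2$ we use $J^2=J-\frac14+(1-y^2)^2\ath^2y/4y^2$ and the integrals $Z_j=\int_0^1y^{2j}\ath^2y\,\dd y$. These obey $Z_{-1}=\pi^2/6$ and $(2j+1)Z_j=(2j-1)Z_{j-1}+2\int_0^1y^{2j-1}\ath y\,\dd y$.

\textit{Moments of $X$ and $Y$}---
Set $c=\sin\beta$, $b=\cos\beta$ and $\ba{\phi}=\int_0^{\pi/2}\beta\,\phi\,\dd\beta$. Integrating over $t$ at fixed $b$ produces the weight $b^{2n}\int_0^\beta\sec^{2n}\!\beta'\,\dd\beta'$ with respect to $\dd b$. For $K=K_X$ or $K_Y$, this gives
\begin{equation}
M_0=\ba{cK},\qquad M_1=\int_0^1c^2K\,\dd c,\qquad M_2=\int_0^1\Big(c^2-\frac23c^4\Big)K\,\dd c .
\end{equation}
The function $\Xi$ is removed by an integration by parts, which introduces the constant $\xi=\Xi(1)-\int_0^1c\Lambda\,\dd c/b^2=\pi^2/24-\ell^2/2$. For $M_1$ and $M_2$, what remains are polynomials times single logarithms:
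\begin{gather}
\int_0^1c^2K_X\,\dd c=0,\qquad\int_0^1c^4K_X\,\dd c=\frac3{140}-\frac{2\ell}{105},\notag\\
\int_0^1c^2K_Y\,\dd c=\frac{1+\ell+2\xi}{15},\qquad\int_0^1c^4K_Y\,\dd c=\frac1{14}+\frac{4\ell}{105}+\frac{2\xi}{35}.
\end{gather}
For $M_0$ we start from $\ba{c}=1$, $\ba{c^2}=\frac{\pi^2}{16}+\frac14$, $\ba{1/c}=2G$ and $\ba{\ath c}=\frac74\zeta_3$. One integration by parts on each logarithm gives
\begin{gather}
\ba{c\ath c}=\frac{\pi^2}8+\ell,\qquad\ba{b\ath b}=\frac{\pi^2}8-\ell,\qquad\ba{c^3\ln(b/c)}=\frac{7\ell-4}9-\frac{4G}3,\notag\\
\ba{cb^2\ath c}=\frac{\pi^2}{48}+\frac{2\ell}9-\frac5{36},\qquad\ba{b^3\ath b}=\frac{5\pi^2}{48}-\frac{7\ell}9-\frac5{36},\label{beta}\\
\ba{(c^2-\tfrac23)\Lambda+cb^2\Xi}=\frac{2\xi}9+\frac\ell{18}-\frac13\ba{\Lambda\cos2\beta}=\frac{2\xi}9+\frac16-\frac\ell9 .\notag
\end{gather}
Together with $\ln(1+c)=\ath c+\ln b$, these account for every term of $\ba{cK_X}$ and $\ba{cK_Y}$.

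\textit{Moments of $S$}---
In Eq.~\eqref{S} we set $r=v^2$ and integrate over $x$ first. The basic integrals are $\int_0^1\dd x/R=\ath v/v$ and $\int_0^1\dd x/R^2=\arctan v/[v(1-r)]$, and the others follow by parts. We find
\begin{equation}
M_n[S]=\frac1{d_n}\int_0^1\frac{\dd v\,\ath v^2}{v^{2n+2}}\big[A_n\ath v+B_n\arctan v+vC_n\big],\qquad(d_0,d_1,d_2)=(6,24,32),
\label{Sn}
\end{equation}
with
\begin{align*}
A_0&=8(1+r),& B_0&=-(1+r)^2(7-5r),& C_0&=r^2-1,\\
A_1&=-4(1+r)(1-r)^2,& B_1&=(1-r^2)^2(5-7r),& C_1&=-1+6r+16r^2+2r^3-7r^4,\\
A_2&=(1+r)(1-r)^4,& B_2&=-(1+r)^2(1-r)^4(1-3r),& C_2&=-\tfrac83r+\tfrac{17}3r^2+16r^3-\tfrac{10}3r^4-8r^5+3r^6.
\end{align*}
The odd antiderivatives of $A_n/v^{2n+2}$ and $B_n/v^{2n+2}$ all vanish at $v=1$. One integration by parts therefore leaves a single inverse function times a rational function. The only non-elementary integrals are then $\int_0^1\ath v\,\dd v/(1+v^2)=G/2$, $\int_0^1\ath r\,\dd r/r=\pi^2/8$ and $\int_0^1\ath r\,\dd r/(1+r)=\pi^2/24$. We cut off the three terms of Eq.~\eqref{Sn} at $v=\varepsilon$ and drop the powers and logarithms of $\varepsilon$, which cancel in the sum. Listing the three terms in order,
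\begin{align*}
6M_0[S]&=\Big(8G+\frac{\pi^2}2\Big)+\Big(\frac{2\pi}3-\frac7{12}-\frac{2\ell}3-\frac{29\pi^2}{48}\Big)+\Big(\frac14-\frac{\pi^2}{16}\Big),\\
24M_1[S]&=\Big(\frac{16G-14}3+\frac{\pi^2}6\Big)+\Big(\frac{299}{60}+\frac{16\pi}{15}-\frac{34\ell}5-\frac{55\pi^2}{72}\Big)+\Big(\frac{22\ell}3-\frac7{12}+\frac{3\pi^2}8\Big),\\
32M_2[S]&=\Big(\frac{16G}5-\frac{148}{45}+\frac{3\pi^2}{40}\Big)+\Big(\frac{1811+256\pi}{315}-\frac{248\ell}{35}-\frac{437\pi^2}{720}\Big)+\Big(8\ell-\frac73+\frac{17\pi^2}{48}\Big).
\end{align*}

\textit{Cross terms}---
At fixed $x=\cos\beta$, the circle averages of $z^{2j-1}\ath z$ for $j=0,1,2,3$ are $\beta/\sin\beta$, $1-x$, $(1-x)^2(5+4x)/6$ and $(1-x)^3(89+147x+64x^2)/120$. Hence the circle averages of $J(z)$, $z^2J(z)$ and $z^4J(z)$ are
\begin{equation}
\frac12\Big(\frac\beta{\sin\beta}+x\Big),\qquad\frac{1-x^3}3,\qquad\frac{7-5x^2-10x^3+8x^5}{30}.
\end{equation}
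The remaining integration over $x=b$ requires the odd moments
\begin{equation}
\int_0^1(x,x^3,x^5)\,I\,\dd x=\Big(\frac{1-\ell}3,\frac{7-4\ell}{30},\frac{71-32\ell}{420}\Big),\qquad
\int_0^1(x,x^3,x^5)\,J\,\dd x=\Big(\frac{1+2\ell}6,\frac{2+\ell}{15},\frac{13+4\ell}{140}\Big).
\end{equation}
It also requires $\ba{\ath b/b}=P$, where the series \eqref{P} follows from the substitution $t=\tan\frac\beta2$. With Eq.~\eqref{beta},
\begin{equation}
\ba{I(b)}=-\ell,\quad\ba{b^2I(b)}=\frac{\pi^2}{24}-\frac{1+2\ell}9,\quad\ba{J(b)}=\frac{P+\ell}2,\quad\ba{c^2J(b)}=\frac P2-\frac{\pi^2}{24}+\frac{1+11\ell}{18}.
\end{equation}
We obtain
\begin{align}
\av{I(x)J(z)}&=\frac16-\frac{2\ell}3,&\av{J(y)J(z)}&=\frac P4+\frac{1+5\ell}{12},\notag\\
\av{15y^2z^2I(x)J(z)}&=-\frac{31}{1680}-\frac{7G}8-\frac{8\ell}{105},&\av{15y^2z^2J(y)J(z)}&=\frac{11}{14}-\frac\ell7,\notag\\
\av{3x^2I(x)J(z)}&=\frac{\pi^2}{16}+\frac{11}{60}-\frac{8\ell}{15},&\av{3x^2J(y)J(z)}&=\frac{3P}4-\frac{\pi^2}8+\frac{1+83\ell}{60},\label{cross}\\
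\av{3y^2I(x)J(z)}&=G-\frac{\pi^2}{16}+\frac1{20}-\frac{8\ell}5.\notag
\end{align}
Equations~\eqref{w2}, \eqref{red}, \eqref{cross} and Table~\ref{tab:mom} add up to Eqs.~\eqref{O1} and \eqref{O2}.

\textit{Integrals used in the tests}---
For $X$ and $Y$, the weights $2y\,\dd y$ and $4y^3\dd y$ become $2c\ath c\,\dd c$ and $2(c^2+cb^2\ath c)\,\dd c$. Let $\mathcal W=\int_0^{\pi/2}\ath b\,\ath c\,\dd\beta=\pi^3/8-2P$. The same integrations by parts give, over $[0,1]$,
\begin{gather*}
\int4x(1-x^2)I^2=\int4z^3J^2=\frac{2+4\ell}9,\qquad\int4x(1-x^2)S=\frac{7\pi^2}{144}+\frac{7\ell}9-\frac1{36},\\
\int4z^3X=\frac{11}{108}+\frac{7\ell}{27}-\frac{13\pi^2}{432},\qquad\int4z^3Y=\frac{25}{108}+\frac{73\ell}{54}-\frac{19\pi^2}{432}-\frac{5\mathcal W}{12},\\
\int2yJ^2=\frac18+\frac{7\zeta_3}{16},\qquad\int2yX=\frac{1+8\ell}{18}-\frac{5\pi^2}{144},\qquad\int2yY=\frac{1+17\ell}9-\frac{7\pi^2}{144}-\frac{\mathcal W}2 .
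\end{gather*}
These yield Eqs.~\eqref{test1} and \eqref{test2}.

\section{Solution of the transport equation}
\label{app:kin}

\textit{Role of the Landau parameters}---
Collisions conserve the quasiparticle energies $\epsilon^0+\delta\epsilon$, where $\delta\epsilon$ is the shift due to the Landau interaction. The collision integral thus vanishes on $n_{\rm eq}(\epsilon^0+\delta\epsilon)$, and its linearization acts on $\delta\bar n=\delta n-(\partial n_{\rm eq}/\partial\epsilon)\,\delta\epsilon$. The dissipative currents are moments of the same $\delta\bar n$ \cite{BP}. Consequently the Landau parameters enter only through $m^*$ and, for $D$, through the factor $1+F_0^-$ that converts a gradient of chemical potential into a gradient of polarization.

The February 2025 version of Ref.~\cite{TK} lets the collision integral act on $\delta n$ instead. It finds extra factors $1+F_2^+/5$ in $\eta$ and $1+F_1^-/3$ in $D$. These are $1+O(\lambda^2)$, so they do not affect the expansion given there. They would matter at our order and, for the reason just given, must not be included.

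Finally, the forward limit of Eq.~\eqref{A} gives $F_0^-/(1+F_0^-)=-\lambda-\lambda^2(1+\int_0^12xI\,\dd x)$, so that
\begin{equation}
F_0^-=-\lambda-\tfrac23(1-\ell)\lambda^2+O(\lambda^3).
\end{equation}

\textit{Angular parameters}---
A quasiparticle of energy $\epsilon$, counted from the Fermi level, decays at the rate $(\pi^2+\epsilon^2/T^2)/\tau$, where $1/\tau=m^{*3}T^2g^2\av w/(2\pi)^3$. For a perturbation proportional to the Legendre polynomial $P_l$, the angles enter the linearized kinetic equation through a single parameter \cite{SB,BP},
\begin{equation}
\alpha=\frac{2}{\av w}\big\langle w\,[P_l(\cos\theta_{13})+P_l(\cos\theta_{14})\mp P_l(\cos\theta_{12})]\big\rangle .
\end{equation}
The upper sign applies to perturbations even in $\epsilon$, and the lower sign to odd ones. The solution of that equation is the series \eqref{tau} \cite{SB,JSW}.

Here $\cos\theta_{12}=2x^2-1$, $\cos\theta_{13}=1-2y^2$ and $\cos\theta_{14}=1-2z^2$. The bracket is $1-12y^2z^2$ for shear flow ($l=2$, even) and $4x^2-1$ for heat flow ($l=1$, odd). For a spin current ($l=1$, even) it is 1 in equal-spin collisions. In opposite-spin collisions the terms of particles 2 and 4 change sign, and it is $1-4y^2$. This gives Eq.~\eqref{alpha}.

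\textit{Expansion}---
Write $\alpha_i=\alpha^{(0)}+\alpha^{(1)}\lambda+\alpha^{(2)}\lambda^2+O(\lambda^3)$ and
\begin{equation}
\Sigma_k=\sum_\nu\frac{2\nu+1}{\nu(\nu+1)[\nu(\nu+1)-\alpha^{(0)}]^k}.
\end{equation}
Then $\tau_i/\tau=(n_i\Sigma_1/\pi^2)[1+e_1\lambda+e_2\lambda^2+O(\lambda^3)]$, with $e_1=\alpha^{(1)}\Sigma_2/\Sigma_1$ and $e_2=[\alpha^{(2)}\Sigma_2+(\alpha^{(1)})^2\Sigma_3]/\Sigma_1$. The values are listed in Table~\ref{tab:num}. Relative to their leading order, $\eta$ and $\kappa$ equal $(1+e_1\lambda+e_2\lambda^2)(m/m^*)^4/\Omega_0$, and $D$ carries the additional factor $(1+F_0^-)m/m^*$. The coefficients of $\lambda^2$ are $-4.552$, $-4.551$ and $-5.672$. Multiplying them by $4/\pi^2$ gives the coefficients of $\bar a^2$ in Table~\ref{tab:main}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|ccc|ccc|cc}
\hline\hline
 & $\alpha^{(0)}$ & $\alpha^{(1)}$ & $\alpha^{(2)}$ & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & $e_1$ & $e_2$\\
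\hline
$\eta$ & $2/5$ & $2.25270$ & $-2.00414$ & $1.01186$ & $0.59082$ & $0.36660$ & $1.3153$ & $0.6684$\\
$\kappa$ & $2/3$ & $4.86622$ & $-3.17989$ & $0.19584$ & $0.030758$ & $0.005561$ & $0.7643$ & $0.1729$\\
$D$ & $-2/3$ & $1.96571$ & $-3.03894$ & $0.63206$ & $0.21509$ & $0.07940$ & $0.6689$ & $-0.5487$\\
\hline\hline
\end{tabular}
\caption{Expansion of the angular parameters and collision times.\label{tab:num}}
\end{table}

\end{document}
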